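# Big Ramsey degrees of Banach spaces using parameter words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Hilbert space and all other modular sums of finite-dimensional spaces with uniform growth bounds have compact big Ramsey degrees in $C[0,1]$. This is a metric form of finiteness of big Ramsey degrees, and it holds for tuples of every length. For $\ell_p$, $1<p<\infty$, we determine the degrees exactly. In particular, the degree of an orthonormal $d$-tuple is the space of maximal chains of positive semidefinite forms below the identity. The proof combines the Graham–Rothschild theorem with a game that prevents small errors from accumulating. We also show that the Gurarij space does not have compact big Ramsey degrees in any separable space.

## 1. Introduction

All Banach spaces are real, and a *copy* of a space is a linearly isometric copy. We write $B_X$ for the unit ball of $X$ and give $B_X^d$ the maximum metric. A *colouring* is a 1-Lipschitz map from $B_X^d$ to a compact metric space. The notation $X\longrightarrow (Y)^d_{\varepsilon,N}$ means:

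> For every colouring $\chi$ of $B_X^d$ there is a copy $Y'\subseteq X$ of $Y$ such that $\chi(B_{Y'}^d)$ is covered by $N$ balls of radius $\varepsilon$.

We say that $Y$ has *compact big Ramsey degrees in $X$* if for all $d$ and $\varepsilon>0$ this holds for some $N$. This adapts the notion of Bice, de Rancourt, Hubička and Konečný [3], allowing the coloured space to be larger than $Y$.

Our main result concerns *modular sums*, defined in Section 2. They include $\ell_p$ and all $\ell_p$-sums of finite-dimensional spaces for $1<p<\infty$. They also include the Orlicz and Nakano sequence spaces with the corresponding growth bounds, under the Orlicz norm.

**Theorem 1.** *Every modular sum has compact big Ramsey degrees in $C[0,1]$.*

For $\ell_p$ we identify the degree of every finite-dimensional subspace (Theorem 11). We state here the case of Hilbert space. Let $\mathcal G_d$ be the space of maximal chains of quadratic forms on $\mathbb R^d$ lying between $0$ and $|t|^2$, with the Hausdorff topology.

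**Theorem 2.** *Let $X=C[0,1]$ and $d\ge1$.*

1. *For every colouring $\chi\colon B_X^d\to Z$ and $\varepsilon>0$ there are a copy $Y'\subseteq X$ of $\ell_2$ and a continuous map $G\colon\mathcal G_d\to Z$ such that every orthonormal $d$-tuple in $Y'$ has colour within $\varepsilon$ of $G(\mathcal G_d)$. The modulus of continuity of $G$ depends only on $d$.*
2. *There are a colouring $\Theta\colon B_X^d\to Z$ and a homeomorphic image of $\mathcal G_d$ in $Z$ which, for every copy $Y'\subseteq X$ of $\ell_2$, lies in the closure of the colours of the orthonormal $d$-tuples in $Y'$.*

In both theorems $C[0,1]$ can be replaced by any isometrically universal separable space, such as the Gurarij space. Some hypothesis on $Y$ is necessary. Write $c_0(c)$ for the $c_0$-sum of countably many copies of the space of convergent sequences.

**Theorem 3.** *There is $\varepsilon>0$ such that $X\longrightarrow(c_0(c))^1_{\varepsilon,N}$ fails for every separable $X$ and every $N$. Hence neither $C[0,1]$ nor the Gurarij space has compact big Ramsey degrees in any separable space.*

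The finite-dimensional Ramsey theory of Banach spaces begins with Milman's proof of Dvoretzky's theorem [12]. It was extended to tuples in Euclidean spaces by Gromov and Milman [8]. For the spaces $\ell_p^n$ see [5], and for general finite-dimensional spaces see [2]. In infinite dimension, Gowers [6] proved a pigeonhole principle for the sphere of $c_0$. Odell and Schlumprecht [14] found infinitely many uniformly separated subsets of the Hilbert sphere, each meeting every infinite-dimensional closed subspace. Thus $\ell_2$ does not have compact big Ramsey degrees in itself, and the larger space in Theorems 1 and 2 is needed.

Hubička [9] introduced parameter words into the study of big Ramsey degrees. With them he passed from the vertex partition theorem of Nguyen Van Thé and Sauer [13] to colourings of all finite metric subspaces. This led to the metric theory of [3]. The closest earlier result is in [4]: weak\*-Borel, uniformly continuous colourings of the sphere of $\ell_\infty$ are nearly constant on a copy of $\ell_\infty$. That theorem does not apply to a separable ambient space, since the copy it produces need not lie in a prescribed separable subspace.

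There is also a difference from the discrete theory. There, a finite set has a bounded envelope, so only boundedly many levels contribute to its embedding type. A unit vector of $\ell_2$ can have arbitrarily many small coordinates, and together they cannot be ignored. We handle them by a game in which one player imitates the other at a slightly smaller scale. The loss of scale bounds the number of times the roles can be exchanged. It also gives the order of first occurrences that parameter words require.

Several ingredients are borrowed. The use of scaling to control first occurrences appears in [2, 4] and is related to [6]. The idempotent ultrafilter argument is of Galvin–Glazer type (see [16]). The imitation rule is a form of extremal aiming from differential games [11]. The colouring in Theorem 3 is in the spirit of the counting arguments of [1, 10].

Section 2 contains preliminaries. Section 3 introduces embedding types and the game. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6, respectively.

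## 2. Preliminaries

We denote the Euclidean norm on $\mathbb R^d$ by $|\cdot|$ and the standard basis by $e_1,\dots,e_d$. Let $\Delta=\{0,1\}^{\mathbb N}$. A *cylinder of level $k$* is obtained by fixing the first $k$ coordinates. A *step function* is a locally constant function on $\Delta$.

### 2.1. Modular sums

Fix $1<p\le q<\infty$. A *Young function* on a finite-dimensional space $F$ is an even convex function $M\colon F\to[0,\infty)$ such that
$$r^pM(x)\le M(rx)\le r^qM(x)\qquad(r\ge1).$$
Its conjugate is $M^*(\xi)=\sup_x(\xi(x)-M(x))$. If $M$ vanishes only at $0$, then $M^*$ is finite, continuous and strictly increasing on rays. Substituting $r^{1/(p-1)}x$ for $x$ gives $M^*(r\xi)\le r^{p/(p-1)}M^*(\xi)$ for $r\geq 1$.

Let $M_n$, $n\geq1$, be Young functions on spaces $F_n$, each vanishing only at $0$. Put $\Phi(y)=\sum_n M_n(y_n)$ and $\Phi^*(\xi)=\sum_n M_n^*(\xi_n)$. The *modular sum* $Y$ is the space of sequences with $\Phi(y)<\infty$, under the Orlicz norm
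$$\|y\|=\sup\Big\{\sum_n\xi_n(y_n):\Phi^*(\xi)\le1\Big\}=\inf_{r>0}\frac{1+\Phi(ry)}r .$$
Finitely supported sequences are dense, coordinate projections are contractive, and $B_{Y^*}=\{\Phi^*\le1\}$. The second formula shows that $\Phi\le1$ on $B_Y$. For $y\in B_Y$ and $r\le 1$ we have $r\xi(y)\le r^p+\Phi^*(\xi)$, and therefore
$$\Phi^*(\xi)\le B\le1\quad\Longrightarrow\quad\|\xi\|\le2B^{1-1/p}.\tag{1}$$

For each $n$, fix a continuous map $\kappa_n\colon[0,1]^2\to F_n^*$ with
$$\kappa_n(\{b\}\times[0,1])=\{M_n^*\le b\}.$$
To obtain one, take a Peano curve $\pi$ onto $\{M_n^*\le1\}$, and let $\kappa_n(b,w)$ be the point of the segment $[0,\pi(w)]$ where $M_n^*$ equals $bM_n^*(\pi(w))$.

### 2.2. Parameter words and ultrafilters

A surjection between finite linear orders is *rigid* if the first occurrences of its values come in increasing order. Rigid surjections $[n]\to[k]$ are the $k$-parameter words of length $n$ over the empty alphabet.

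**Theorem 4** (Graham–Rothschild [7]). *For all $k\le m$ and $r$ there is $n$ such that, for every $r$-colouring of the rigid surjections $[n]\to[k]$, there is a rigid $W\colon[n]\to[m]$ for which all $U\circ W$, with $U\colon[m]\to[k]$ rigid, have the same colour.*

We use the following standard facts (see [16]). A non-empty, upward closed, partition regular family of non-empty sets contains an ultrafilter. The ultrafilters on a semigroup form a compact semigroup, with product given by
$$\lim_{\tau\to\mathcal U\mathcal V}f(\tau)=\lim_{\tau\to\mathcal U}\lim_{\tau'\to\mathcal V}f(\tau\tau'),$$
in which $\mathcal U\mapsto\mathcal U\mathcal V$ is continuous. By Ellis's lemma, each of its non-empty closed subsemigroups contains an idempotent.

## 3. Embedding types and the imitation game

Fix $d$. Let $\mathcal H$ be the set of Young functions $H$ on $\mathbb R^d$ with $H(e_j)\le1$ for all $j$. It is compact under locally uniform convergence. This topology is induced by the norm $\|H\|=\int|H(t)|e^{-|t|}\,dt$. Note that
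$$H\le H'\quad\Longrightarrow\quad\|H'-H\|=\|H'\|-\|H\|.\tag{2}$$
Closed subsets of $\mathcal H$ carry the Hausdorff metric.

For $h\in\mathcal H$ and $b\ge0$, put
$$U_h(b)=\{u\in\mathbb R^d:\langle u,t\rangle\le h(t)+b\text{ for all }t\}.$$
We think of $U_h(b)$ as the set of gains available at cost $b$. Since $p>1$, we have $U_h(0)=\{0\}$.

**Definition 1.** A *menu* with *profile* $h\in\mathcal H$ is a continuous map $a\colon[0,1]^2\to\mathbb R^d$ with $a(\{b\}\times[0,1])=U_h(b)$ for all $b$. A sequence $\mathbf a=(a_1,\dots,a_N)$ of menus with profiles $h_1,\dots,h_N$ is *admissible* if the partial sums $H_n=h_1+\dots+h_n$ belong to $\mathcal H$. Its *embedding type* is the chain
$$\Gamma(\mathbf a)=\{H_0=0,H_1,\dots,H_N\}.$$
We denote by $\mathcal K$ the closure of the set of embedding types. It is a compact metric space.

A tuple $y\in B_Y^d$ defines linear maps $y_n\colon\mathbb R^d\to F_n$. By the formula for the conjugate of a composition [15, Theorem 16.3], $y_n^*\circ\kappa_n$ is a menu with profile $M_n\circ y_n$. If $y$ is finitely supported, these menus form an admissible sequence $\mathbf a(y)$. For general $y$, let $\Gamma(y)\in\mathcal K$ be the closure of $\{\sum_{i\le n}M_i\circ y_i:n\ge0\}$. It is the limit of the embedding types of the truncations of $y$.

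Applying the argument for (1) in each coordinate gives, for an admissible sequence,
$$u_n\in U_{h_n}(b_n),\quad\sum_n b_n\le B\le1\quad\Longrightarrow\quad\sum_n|u_n|\le2dB^{1-1/p}.\tag{3}$$

**Definition 2.** Let $\mathbf a^0,\mathbf a^1$ be admissible sequences of the same length, with profiles $h_n^j$ and partial sums $H^j_n$. The *imitation game* has two sides, $0$ and $1$, which start with the same budget in $[0,1]$.

A *move* on side $j$ in round $n$ is a triple $(b,s,u)$, where $b,s\ge0$, the *size* $b+s$ is at most the budget of that side, and $u\in U_{h^j_n}(b)$. The side spends $b$, gains $u$, and has new budget $s$. The move $(0,0,0)$ is *null*.

In each round, Spoiler multiplies both budgets by some $\tau\in[0,1]$, chooses a side, and moves on it. Duplicator replies on the other side, either with the null move or with a move of strictly smaller size. The *payoff* is the Euclidean distance between the total gains of the two sides.

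**Lemma 5.** *For every $\varepsilon>0$ there is $\delta=\delta(p,q,d,\varepsilon)>0$ such that, if $\|H^0_n-H^1_n\|\le\delta$ for all $n$, then Duplicator can keep the payoff at most $\varepsilon$.*

*Proof.* Choose, in this order, $\beta_0,\lambda\in(0,1)$, a positive integer $Q$, and $K\ge1$ such that, with $\theta=\lambda^3$,
$$2d\beta_0^{1-1/p}\le\varepsilon/3,\qquad4d(1-\theta)\le\varepsilon/3,\qquad\lambda^Q\le\beta_0,\qquad2Q/\sqrt K\le\varepsilon/3 .$$
Put $\eta=(\lambda-\lambda^2)\beta_0/Q$ and $R=4dK$.

*Choice of $\delta$.* We require that
$$\Big|\sum_{n\in I}(h^0_n-h^1_n)(t_n)\Big|\le\eta\tag{4}$$
whenever $I$ is an interval, $|t_n|\le R$, and $(t_n)_{n\in I}$ has total variation at most $3R$.

By convexity, the Lipschitz constant of a profile $h$ on the ball of radius $R$ is at most $R^{-1}\sum_jh(2\sqrt d\,Re_j)$. Along an admissible sequence these constants have sum at most some $C=C(q,d,R)$. Split $I$ into at most $3R/\gamma+1$ intervals, on each of which $t_n$ stays within $\gamma$ of its first value. The sum in (4) is then at most
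$$2C\gamma+2(3R/\gamma+1)\max_n\max_{|t|\le R}|H_n^0(t)-H^1_n(t)| .$$
Choose $\gamma$ small, and then choose $\delta$ using compactness of $\mathcal H$.

*The strategy.* The play is divided into *phases*. Each phase has a leading side, a following side, a scale $\beta$, and a running debt $e\in\mathbb R^d$. Before the first phase, $\beta=\infty$. The follower's budget will always be at most $\lambda\beta$ and at most the leader's budget.

Suppose Spoiler plays $(b,s,u)$, of size $g=b+s$.

1. If $g\le\beta_0$, Duplicator plays the null move. This case then applies in all remaining rounds.
2. If $\beta_0<g\le\lambda\beta$, a new phase starts, led by the side on which Spoiler has just moved. Set $\beta=g$ and $e=0$. Let $f$ be the minimum of $\lambda g$ and the follower's budget.
3. Otherwise $g>\lambda\beta$, so Spoiler has moved on the leading side. The phase continues. Let $f$ be the follower's budget.

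In cases 2 and 3, let $h$ and $h'$ be the current profiles of the leader and the follower. Let $t$ maximise
$$\langle e+\theta u,t\rangle-h'(t)-\frac{|t|^2}{2K},$$
and put
$$u'=e+\theta u-t/K,\qquad b'=\langle u',t\rangle-h'(t).$$
Then $u'$ is a subgradient of $h'$ at $t$, so $b'\ge0$ and $u'\in U_{h'}(b')$. Duplicator plays
$$\big(b',\ \min(f-b',s),\ u'\big)$$
and replaces $e$ by $e^+=e+\theta u-u'=t/K$.

The size of this reply is at most $f\le\lambda\beta<g$, so the reply is legal provided that $b'\le f$. There are at most $Q$ phases. If $s<f-b'$, then both new budgets are below $\lambda\beta$, so the phase ends with this round.

*Legality.* We prove by induction that $b'\le f$, and that after a round of the $k$-th phase the follower's budget is at least $\lambda s-k\eta$. Number the rounds of the current phase $1,\dots,m$, where $m$ is the current round.

All earlier replies were legal, so (3) gives $|e+\theta u|\le4d$. Since $\langle u',t\rangle\ge0$, we get $|t|\le K|e+\theta u|\le R$. By (3) again, $t_1,\dots,t_{m-1}$ has variation at most $R$. Thus (4) applies to $t_1,\dots,t_m$. In each round,
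$$\frac K2\big(|e^+|^2-|e|^2\big)\le\langle t,\theta u-u'\rangle\le\theta b-b'+h(t)-h'(t).$$
Summing over the phase gives
$$\sum_{i\le m}b'_i+\frac K2|e^+|^2\le\theta\sum_{i\le m}b_i+\eta.\tag{5}$$

Let $c_i$ be the product of Spoiler's factors $\tau$ in rounds $i+1,\dots,m$. Since the phase has not ended, $\lambda<c_i\le1$. Also
$$s_m\le c_1\beta-\sum_i c_ib_i,\qquad f_m-b'_m=c_1f_1-\sum_i c_ib'_i .$$
We have $f_1\ge\lambda\beta-(k-1)\eta$. If the leader did not change at the start of the phase, this is the induction hypothesis. If it did change, or if $k=1$, the new follower had at least the budget of the new leader, so $f_1=\lambda\beta$.

By (5), $\sum_i c_ib_i'\le\lambda^2\sum_i c_ib_i+\eta$. Hence
$$f_m-b'_m\ \ge\ \lambda s_m+(\lambda-\lambda^2)b_m-k\eta\ \ge\ (\lambda-\lambda^2)\beta_0-Q\eta=0 .$$
This proves both assertions.

*The payoff.* In each phase, the leader's gain minus the follower's gain equals the final debt plus $(1-\theta)\sum_i u_i$. By (5), the final debt has length at most $2/\sqrt K$. Applying (3) to each side, and also to the rounds in case 1, we bound the payoff by
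$$2Q/\sqrt K+4d(1-\theta)+2d\beta_0^{1-1/p}\le\varepsilon.\qquad\square$$

**Lemma 6.** *If $\Gamma(\mathbf a^0)$ and $\Gamma(\mathbf a^1)$ have distance at most $\delta$, then zero menus can be inserted into the two sequences so that they have equal length and $\|H_n^0-H_n^1\|\le3\delta$ for all $n$.*

*Proof.* The non-decreasing sequences $x_i=\|H^0_i\|$ and $x'_j=\|H^1_j\|$ have ranges at Hausdorff distance at most $\delta$. We traverse both, keeping $|x_i-x'_j|\le\delta$.

If one sequence is exhausted, advance the other. Otherwise assume by symmetry that $x_{i+1}\le x'_{j+1}$. If $x_{i+1}\le x'_j+\delta$, advance $i$. If not, then necessarily $x'_{j+1}\le x_{i+1}+\delta$, and we advance both indices. A sequence that does not advance receives a zero menu.

At any stage, choose $l$ with $\|H_i^0-H^1_l\|\le\delta$. Then $|x'_l-x'_j|\le2\delta$, and (2) gives $\|H^0_i-H^1_j\|\le3\delta$. $\square$

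## 4. Big Ramsey degrees

### 4.1. Two ultrafilters

Let $P=\{(b,\sigma,w)\in[0,1]^3:b+\sigma\le1\}$. Its elements are called *options*, and we write $\operatorname{size}(b,\sigma,w)=b+\sigma$. Given a menu $a$ and a budget $s$, an option describes the move $(sb,s\sigma,a(sb,w))$. Every move is described by some option.

Let $P_k$ be the set of options whose coordinates are multiples of $1/k$. Order it linearly, with $0$ first and with non-decreasing size. Write $\lfloor z\rfloor\in P_k$ for the result of rounding every coordinate of $z$ down.

Let $\mathcal L$ be the set of step functions $\Delta\to P$. Let $\mathcal S$ be the semigroup of step functions $\Delta\to[0,1]$ under multiplication. It acts on $\mathcal L$ by $\tau(b,\sigma,w)=(\tau b,\tau\sigma,w)$.

**Lemma 7.** *There is an ultrafilter $\mathcal W$ on $\mathcal L$ with the following properties.*

*(a) For every non-empty clopen $D\subseteq\Delta$ and every $k_0$, almost every $L$ satisfies $L(D)\supseteq P_k$ for some $k\ge k_0$.*

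*(b) Let $s^0,s^1\in\mathcal S$. Let $\rho^0_\omega,\rho^1_\omega\colon P\to P$ be maps depending on $\omega\in\Delta$ in a locally constant way, such that for all $j,\omega,z$,*
$$\rho^j_\omega(z)=0\quad\text{or}\quad s^{1-j}(\omega)\operatorname{size}\rho^j_\omega(z)<s^j(\omega)\operatorname{size}z .$$
*Then for every $\mathcal Z\in\mathcal W$ and $\gamma>0$ there are $L^0,L^1\in\mathcal Z$ such that each $\omega$ satisfies, for at least one $j$,*
$$\|L^{1-j}(\omega)-\rho^j_\omega(L^j(\omega))\|_\infty\le\gamma .$$

*Proof.* Let $A_k$ be the lexicographically ordered product of copies of $P_k$ indexed by the cylinders of level $k$. For every cylinder $c$ and every $n$, fix a partition of $c$ into non-empty clopen sets $c_1,\dots,c_n$. A rigid surjection $U\colon[n]\to A_k$ defines $L_U\in\mathcal L$, with value $U(i)(c)$ on $c_i$.

Call $\mathcal Z\subseteq\mathcal L$ *$k$-rich* if for every $m\geq|A_k|$ there is a rigid $W\colon[n]\to[m]$ with $L_{U\circ W}\in\mathcal Z$ for all rigid $U\colon[m]\to A_k$. By Theorem 4, this property is partition regular. So is the property of being $k$-rich for infinitely many $k$. Let $\mathcal W$ be an ultrafilter all of whose members have the latter property. Part (a) holds because $L_U$ takes all values of $P_k$ on each cylinder of level $k$.

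For (b), take $k\ge1/\gamma$ such that $\mathcal Z$ is $k$-rich and all the data are constant on cylinders of level $k$. Fix such a cylinder $c$. Take two copies of $P_k\setminus\{0\}$, and give $z$ in copy $j$ the weight $s^j\operatorname{size}z$. Merge the copies into one list of non-decreasing weight, preserving the order within each.

Replace each $z$ from copy $0$ by the pair $(z,\lfloor\rho^0(z)\rfloor)$, and each $z$ from copy $1$ by $(\lfloor\rho^1(z)\rfloor,z)$. Put $(0,0)$ in front, and call the resulting list $R_c$. Every rounded reply is either $0$ or has smaller weight than the entry it answers, so it has occurred earlier. Hence both coordinate maps $R_c\to P_k$ are rigid surjections.

Identify the lexicographic product of the lists $R_c$ with $[m]$. The coordinate maps give rigid surjections $U^0,U^1\colon[m]\to A_k$, because least preimages are computed coordinatewise. Take $W$ from the definition of richness and put $L^j=L_{U^j\circ W}$. $\square$

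**Lemma 8.** *There is an ultrafilter $\mathcal X$ on $\mathcal S$ such that the ultrafilter $\mathcal E$ on $\mathcal L$ defined by*
$$\lim_{L\to\mathcal E}f(L)=\lim_{\tau\to\mathcal X}\lim_{L\to\mathcal W}f(\tau L)$$
*satisfies Lemma 7(a), and, for every map $f$ from $\mathcal L$ to a compact Hausdorff space,*
$$\lim_{(b,\sigma,w)\to\mathcal E}\ \lim_{L\to\mathcal E}f(\sigma L)=\lim_{L\to\mathcal E}f(L).\tag{6}$$

*Proof.* Let $\Sigma$ consist of the ultrafilters on $\mathcal S$ such that, for each non-empty clopen $D$, almost every $\tau$ takes the value $1$ somewhere on $D$. This is a closed subsemigroup. It contains the image $\mathcal R$ of $\mathcal W$ under $(b,\sigma,w)\mapsto\sigma$.

The set $\Sigma\mathcal R$ is a closed subsemigroup, so it contains an idempotent $\mathcal I=\mathcal X_0\mathcal R$ with $\mathcal X_0\in\Sigma$. Put $\mathcal X=\mathcal I\mathcal X_0$. The image of $\mathcal E$ under $(b,\sigma,w)\mapsto\sigma$ is $\mathcal X\mathcal R=\mathcal I$, and $\mathcal I\mathcal X=\mathcal X$. This gives (6). For property (a), apply Lemma 7(a) to $D\cap\tau^{-1}(1)$. $\square$

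### 4.2. Limit colours

Let $\chi\colon C(\Delta)^d\to Z$ be 1-Lipschitz, with $Z$ compact. For an admissible $\mathbf a$, a step function $v\colon\Delta\to\mathbb R^d$, and $s\in\mathcal S$, define recursively
$$V_\emptyset(v,s)=\chi(v),\qquad V_{\mathbf a}(v,s)=\lim_{(b,\sigma,w)\to\mathcal E}V_{\mathbf a_{>1}}\big(v+a_1(sb,w),\,s\sigma\big).$$
Here $\mathbf a_{>n}=(a_{n+1},\dots,a_N)$, and all operations are pointwise on $\Delta$. Each $V_{\mathbf a}$ is 1-Lipschitz in $v$ and uniformly continuous in $(v,s)$. By (6), inserting a zero menu anywhere in $\mathbf a$ does not change $V_{\mathbf a}$.

**Proposition 9.** *For every $\varepsilon>0$ there is $\delta=\delta(p,q,d,\varepsilon)>0$ such that, if $\Gamma(\mathbf a^0)$ and $\Gamma(\mathbf a^1)$ have distance at most $\delta$, then $V_{\mathbf a^0}$ and $V_{\mathbf a^1}$ have uniform distance at most $\varepsilon$. In particular, the family of all $V_{\mathbf a}$ is totally bounded.*

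*Proof.* By Lemmas 5 and 6, we may assume that the sequences have the same length $N$ and that Duplicator can keep the payoff at most $\varepsilon$. A position after round $n$ consists of the difference of the gains and the two budgets. Call it *safe* if Duplicator can still guarantee this payoff.

We prove the following by downward induction on $n$. If $v^j,s^j$ are step functions such that $(v^0-v^1,s^0,s^1)$ is safe after round $n$ at every point of $\Delta$, then
$$\operatorname{dist}\big(V_{\mathbf a^0_{>n}}(v^0,s^0),\,V_{\mathbf a^1_{>n}}(v^1,s^1)\big)\le\varepsilon .$$
The case $n=0$ gives the proposition. The case $n=N$ holds because $\chi$ is 1-Lipschitz.

Let $n<N$. Fix $\tau\in\mathcal S$ and put
$$f^j(b,\sigma,w)=V_{\mathbf a^j_{>n+1}}\big(v^j+a^j_{n+1}(\tau s^jb,w),\,\tau s^j\sigma\big).$$
It suffices to show that the $\mathcal W$-limits of $f^0$ and $f^1$ have distance at most $\varepsilon$.

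Suppose that at $\omega$ Spoiler uses the factor $\tau(\omega)$ and the option $z$ on side $j$. Let $\rho^j_\omega(z)$ be an option describing a reply that leads to a safe position, taking $0$ for a null reply. Only finitely many positions and factors occur, so these maps can be chosen locally constant in $\omega$. By the rules of the game, they satisfy the hypothesis of Lemma 7(b) for the budgets $\tau s^j$.

Let $\mathcal Z\in\mathcal W$ be a set on which both $f^j$ are within $\gamma$ of their limits. Take $L^0,L^1\in\mathcal Z$ from Lemma 7(b). By changing one of them by at most $\gamma$ at each point, we obtain $\tilde L^0,\tilde L^1\in\mathcal L$ which everywhere describe a move and its chosen reply. By induction, $f^0(\tilde L^0)$ and $f^1(\tilde L^1)$ have distance at most $\varepsilon$. Now let $\gamma\to0$ and use uniform continuity of $f^0$ and $f^1$. $\square$

### 4.3. Construction of the copy

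Since $\mathcal K$ is compact, Theorem 1 follows from the next statement, which says that colours depend only on embedding types.

**Theorem 10.** *Let $Y$ be a modular sum, $X=C[0,1]$, $\chi\colon B_X^d\to Z$ a colouring, and $\varepsilon>0$. There are a linear isometry $T\colon Y\to X$ and a continuous map $G\colon\mathcal K\to Z$ such that*
$$\operatorname{dist}\big(\chi(Ty),G(\Gamma(y))\big)\le\varepsilon\qquad\text{for all }y\in B_Y^d.$$
*The modulus of continuity of $G$ depends only on $p,q,d$.*

*Proof.* Put $\Omega=\Delta\times\prod_nB_{F_n^*}$, where $F_n$ has the norm inherited from $Y$. By the Banach–Mazur theorem, we may assume $C(\Delta)\subseteq C(\Omega)\subseteq X$. Extend $\chi$ from $B_{C(\Omega)}^d$ to $C(\Omega)^d$ by truncating functions to $[-1,1]$. By Proposition 9, the rule $G(\Gamma(\mathbf a))=V_{\mathbf a}(0,1)$ extends to a map on $\mathcal K$ with the required modulus. Fix a small $\gamma>0$.

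*Step 1: fusion.* We choose $L_n=(b_n,\sigma_n,w_n)\in\mathcal L$ recursively. Put $s_0=1$, $s_n=s_{n-1}\sigma_n$ and $\xi_n=\kappa_n(s_{n-1}b_n,w_n)$. For finitely supported $y\in B_Y^d$, put
$$c_n(y)=V_{\mathbf a(y)_{>n}}\Big(\sum_{i\le n}y_i^*\xi_i,\ s_n\Big).$$

Suppose $L_1,\dots,L_{n-1}$ have been chosen. As a function of $L_n$, the colour $c_n(y)$ has $\mathcal E$-limit $c_{n-1}(y)$. As $y$ varies, these functions form a totally bounded family, by Proposition 9 and because $(y_1,\dots,y_n)$ ranges over a bounded subset of a finite-dimensional space. So we can choose $L_n$ such that:

- $\operatorname{dist}(c_n(y),c_{n-1}(y))\le\gamma2^{-n}$ for all $y$;
- on each non-empty level set of $(L_1,\dots,L_{n-1})$, the function $L_n$ takes all values of some $P_k$, with $k$ so large that changing the arguments of $\kappa_n$ by at most $1/k$ changes its value by at most $\gamma2^{-n}$.

Write $\xi(\omega)=(\xi_n(\omega))_n$. Then $\Phi^*(\xi(\omega))\le\sum_n s_{n-1}(\omega)b_n(\omega)\le1$. Hence $T_0y(\omega)=\sum_n\xi_n(\omega)(y_n)$ defines a contraction $Y\to C(\Delta)$. Since $c_0(y)=G(\Gamma(y))$ and $c_n(y)=\chi(T_0y)$ for large $n$, we obtain
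$$\operatorname{dist}\big(\chi(T_0y),G(\Gamma(y))\big)\le\gamma.\tag{7}$$
By continuity, this holds for all $y\in B_Y^d$.

*Step 2: approximating functionals.* We claim that for all $\zeta\in B_{Y^*}$ and $N$ there is $\omega$ with $\|\xi_n(\omega)-\zeta_n\|\le\gamma2^{-n}$ for $n\le N$.

Choose nested level sets, keeping $s_{n-1}\ge\sum_{i\ge n}M_i^*(\zeta_i)$. Write $M_n^*(\zeta_n)=s_{n-1}b$ with $b\in[0,1]$, and $\zeta_n=\kappa_n(s_{n-1}b,w)$. Round $b,w$ down to multiples $b',w'$ of $1/k$, and pass to the set where $L_n=(b',1-b',w')$. This gives the required approximation and preserves the inequality.

*Step 3: making the map isometric.* For $(\omega,(z_n))\in\Omega$, put $\zeta=\xi(\omega)+(\gamma2^{-n}z_n)_n$. Then $\|\zeta-\xi(\omega)\|\le\gamma$, so $\Phi^*(\zeta)\le1+B$, where $B=(1+\gamma)^{p/(p-1)}-1$.

Let $\zeta_n'$ be the point of the segment $[0,\zeta_n]$ with
$$M_n^*(\zeta'_n)=\min\Big\{M_n^*(\zeta_n),\ \max\Big(0,1-\sum_{i<n}M_i^*(\zeta_i)\Big)\Big\}.$$
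Each $\zeta'_n$ is continuous on $\Omega$, and $\Phi^*(\zeta')=\min(1,\Phi^*(\zeta))$. Convexity gives
$$\Phi^*(\zeta-\zeta')\le\Phi^*(\zeta)-\Phi^*(\zeta')\le B.$$
Thus $Ty=\sum_n\zeta'_n(y_n)$ defines a contraction $Y\to C(\Omega)$. By (1),
$$\|T-T_0\|\le\gamma+2B^{1-1/p}.$$
By Step 2, every initial segment of every element of $B_{Y^*}$ is an initial segment of $\zeta'$ at some point of $\Omega$. So $T$ is an isometry. For small $\gamma$, the theorem now follows from (7). $\square$

## 5. Exact degrees

Let $1<p<\infty$. For a suitable constant $c_p$, the space $\ell_p$ is the modular sum with $M_n(x)=c_p|x|^p$. The chain $\Gamma(y)$ is then the closure of the set of functions $H_n(t)=c_p\|\pi_nyt\|^p$, where $\pi_n$ is the projection onto the first $n$ coordinates.

Let $E$ be a $d$-dimensional subspace of $\ell_p$ with a fixed normalised basis. An *$E$-tuple* is the image of this basis under a linear isometry. Let $\mathcal G(E)$ be the set of connected chains in the closure of
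$$\{\Gamma(y):y\text{ is an $E$-tuple in }\ell_p\}.$$
It is compact. Let $\hat\Gamma(y)$ be the closure of the union of the segments $[H_{n-1},H_n]$.

**Theorem 11.** *Let $X=C[0,1]$.*

1. *For every $E$-tuple $y$ in $\ell_p$ we have $\hat\Gamma(y)\in\mathcal G(E)$. For every colouring $\chi\colon B_X^d\to Z$ and $\varepsilon>0$, there are a linear isometry $T\colon\ell_p\to X$ and a map $G\colon\mathcal G(E)\to Z$, with modulus of continuity depending only on $p$ and $d$, such that $\chi(Ty)$ is within $\varepsilon$ of $G(\hat\Gamma(y))$ for all $E$-tuples $y$.*
2. *There are a colouring $\Theta\colon B_X^d\to Z$ and a topological embedding $\iota\colon\mathcal G(E)\to Z$ such that, in every copy of $\ell_p$ in $X$, the closure of the colours of $E$-tuples contains $\iota(\mathcal G(E))$.*

*Proof.* (1) Let $J_k\colon\ell_p\to\ell_p$ be the isometry that repeats every coordinate $k$ times and multiplies by $k^{-1/p}$. The chain $\Gamma(J_ky)$ divides every segment $[H_{n-1},H_n]$ into $k$ equal parts. Hence it converges to the connected chain $\hat\Gamma(y)$, uniformly in $y$. Compose the isometry from Theorem 10 with $J_k$ for large $k$.

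(2) Let $\mathcal N$ be the compact space of seminorms $\nu$ on $\mathbb R^d$ with $\nu(e_j)\le1$ for all $j$, under the uniform distance on $\{\|t\|_1\le1\}$. Let $Z$ be its space of non-empty closed subsets, and let $\iota$ be induced by $H\mapsto(H/c_p)^{1/p}$.

Fix a norming sequence $(\varphi_j)$ in $B_{X^*}$. For $x\in B_X^d$, put $\nu_0=0$ and $\nu_n(t)=\max_{j\le n}|\varphi_j(xt)|$. Let $\Theta(x)$ be the closure of $\{\nu_n:n\geq0\}$. This is a colouring.

Fix a copy of $\ell_p$ and $\gamma>0$. The unit vector basis of the copy is weakly null. We can therefore choose a subsequence $(f_i)$ of it and integers $0=n_0<n_1<\cdots$ such that

- $|\varphi_j(f_i)|\le\gamma2^{-i}$ for $j\le n_{i-1}$;
- $\max_{j\le n_i}|\varphi_j(v)|\ge(1-\gamma)\|v\|$ for all $v$ in the span of $f_1,\dots,f_i$.

For an $E$-tuple $y$ in $\ell_p$, let $x$ be its image under the isometry sending the $i$-th unit vector to $f_i$. Then $\nu_{n_i}$ is within $2\gamma$ of the seminorm $\|\pi_iy\,\cdot\|$. Every other $\nu_n$ lies between two consecutive seminorms $\nu_{n_i}$.

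Now let $\Gamma(y)$ tend to a given $\Gamma\in\mathcal G(E)$. Since $\Gamma$ is connected, (2) shows that the gaps between consecutive members of $\Gamma(y)$ tend to zero uniformly. Letting also $\gamma\to0$, we get $\Theta(x)\to\iota(\Gamma)$. $\square$

*Proof of Theorem 2.* We check that $\mathcal G(\ell_2^d)=\mathcal G_d$, up to the factor $c_2$. The maximal chains are exactly the compact connected chains from $0$ to $|t|^2$. Given such a chain, take a fine finite subchain with the same endpoints. Write each of its increments as a sum of squares of linear forms, and list these forms in order. They are the coordinates of an orthonormal tuple whose embedding type is close to the given chain. $\square$

All tuples of successive normalised blocks have the same chain $\hat\Gamma$. This gives an analogue of the Milliken–Taylor theorem.

**Corollary 12.** *For every colouring of $B_{C[0,1]}^d$, every $1<p<\infty$ and every $\varepsilon>0$, there is a sequence in $C[0,1]$, isometrically equivalent to the unit vector basis of $\ell_p$, all of whose normalised block $d$-tuples have colours within $\varepsilon$ of one another.*

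## 6. A space without compact degrees

We prove Theorem 3. Every separable space embeds in $C(\Delta)$, so we may assume $X=C(\Delta)$. Put $\delta=10^{-3}$.

Let $D_n$ be the finite set of points of $\Delta$ that vanish after the first $n$ coordinates. For a cylinder $c$ of level at most $n$, let $o_x(c,n)$ be the largest oscillation of $x$ on a cylinder of level $n$ inside $c$. This is a seminorm in $x$, is at most $2\|x\|$, and is non-increasing in $n$.

**Definition 3.** For $k\ge2$, let $A_k$ be the set of $x\in B_X$ for which there are $m_1<n_1<\dots<m_{k+2}<n_{k+2}$ such that:

1. $|x|\le1/40$ on $D_{m_1}$, and $|x|\ge1/20$ somewhere on $D_{n_1}$;
2. $|x|\le1/4$ on $D_{m_k}$, and $|x|\ge1/2$ somewhere on $D_{n_k}$;
3. $o_x(\Delta,m_{k+2})\ge1/2$ and $o_x(\Delta,n_{k+2})\le1/4$;
4. for each $j\le k$, some cylinder $c$ of level $m_j$ has $o_x(c,m_{j+1})\ge1/20$ and $o_x(c,m_{k+2})\le\delta$;
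5. for each $j\le k$, every cylinder $c$ of level at most $n_j$ with $o_x(c,n_{k+2})\le2\delta$ has $o_x(c,n_{j+1})\le1/40$.

**Lemma 13.** *If $x\in A_k$, $x'\in A_l$ and $k\ge l+2$, then $\|x-x'\|>\delta/2$.*

*Proof.* Suppose not, and let $m'_j,n'_j$ be witnesses for $x'$. Condition 1 gives $m'_1<n_1$, and condition 3 gives $m'_{l+2}<n_{k+2}$.

Assume $j\le l$ and $m'_j<n_j$. The cylinder $c$ given by condition 4 for $x'$ satisfies
$$o_x(c,n_{k+2})\le o_x(c,m'_{l+2})\le2\delta.$$
By condition 5, $o_x(c,n_{j+1})\le1/40<o_x(c,m'_{j+1})$. Hence $m'_{j+1}<n_{j+1}$.

By induction, $n'_l<m'_{l+1}<n_{l+1}<m_k$. By condition 2, some point of $D_{m_k}$ then has $|x'|\ge1/2$ and $|x|\le1/4$, a contradiction. $\square$

**Lemma 14.** *Every copy of $c_0(c)$ in $X$ meets every $A_k$.*

*Proof.* Let $T\colon c_0(c)\to X$ be an isometry, and regard the elements of $c_0(c)$ as matrices with convergent rows. Let $u_r$ be the indicator of row $r$, and $e_{r,i}$ the indicator of one entry. Let $Z_r$ be the set of finitely supported matrices of norm at most $1$ supported in rows $\geq r$. Since $c_0^*=\ell_1$, for every $\omega\in\Delta$ we have
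$$\lim_iTe_{r,i}(\omega)=0,\qquad\lim_r\sup_{z\in Z_r}|Tz(\omega)|=0.\tag{8}$$
For a cylinder $c$, the numbers $\alpha_r(c)=\sup_{z\in Z_r}o_{Tz}(c,r)$ decrease to a limit $\alpha(c)$. Put $\gamma=10^{-4}$.

Set $r_1=1$ and $r_2=2$. For $j=1,\dots,k+2$, choose in turn:

- $m_j\ge r_{j+1}$, above all earlier levels, with $o_{Tu_{r_{j+1}}}(\Delta,m_j)\le\gamma$;
- $y_j=Te_{r_j,i}$, for some $i$, with $|y_j|\le\gamma/(k+2)$ on $D_{m_j}$;
- $n_j>m_j$ with $o_{y_j}(\Delta,n_j)\le\gamma/(k+2)$;
- $r_{j+2}>\max(r_{j+1},n_j)$ with $\alpha_{r_{j+2}}(c)\le\alpha(c)+\gamma$ for all $c$ of level at most $n_j$.

Next we construct $z\in Z_{r_{k+3}}$ with $|Tz|\le\gamma$ on $D_{n_{k+2}}$ and
$$o_{Tz}(c,n_{k+2})\ge\alpha(c)-\gamma\quad\text{for all $c$ of level at most }n_k.\tag{9}$$
It is a sum with one term $z_c$ for each such cylinder, chosen successively. At each step, take $r\geq\max(r_{k+3},n_{k+2})$ beyond all rows used by the previous terms. Take it so large that the image of the sum of those terms has oscillation at most $\gamma/3$ on cylinders of level $r$. By (8), we may also require that every element of $T(Z_r)$ has modulus at most $\gamma/6$ on $D_{n_{k+2}}$ and at all points marked so far.

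Choose $z_c\in Z_r$, and mark two points of a common level-$r$ cylinder inside $c$ at which $Tz_c$ differs by at least $\alpha(c)-\gamma/3$. The earlier terms change this difference by at most $\gamma/3$, and so do the later terms. This proves (9).

Now put
$$x=\tfrac1{10}(y_1+\dots+y_{k-1})+y_k+y_{k+1}+y_{k+2}+\tfrac1{10}Tz .$$
The terms come from disjoint rows, so $\|x\|=1$ and the first bracket has norm $1$.

Each $y_j$ has modulus at least $1-\gamma$ somewhere on $D_{n_j}$. The terms from $y_j$ onwards contribute at most $2\gamma$ on $D_{m_j}$. This gives conditions 1 and 2. Similarly, $o_x(\Delta,m_{k+2})\ge4/5-2\gamma$ and $o_x(\Delta,n_{k+2})\le1/5+\gamma$, which gives condition 3.

For condition 4, write $r=r_{j+1}$. Take $\omega$ with $|y_{j+1}(\omega)|=1$, and let $c$ be the cylinder of level $m_j$ containing $\omega$. Since $\|u_r-2e_{r,i}\|=1$, we have $|Tu_r(\omega)|=1$, so $|Tu_r|\ge1-\gamma$ on $c$. If $\|v\|\le1$ and $v$ vanishes on row $r$, then $\|u_r\pm v\|=1$, so $|Tv|\le\gamma$ on $c$. Thus on $c$ the function $x$ is within $\gamma$ of its $y_{j+1}$-term. Consequently,
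$$o_x(c,m_{j+1})\ge\tfrac1{10}(1-\gamma)-2\gamma\geq\tfrac1{20},\qquad o_x(c,m_{k+2})\le3\gamma\le\delta .$$

For condition 5, suppose $o_x(c,n_{k+2})\le2\delta$. By (9), $\alpha(c)\le20\delta+11\gamma$. The terms of $x$ from $y_{j+2}$ onwards sum to an element of $T(Z_{r_{j+2}})$, and $n_{j+1}\ge r_{j+2}$. Therefore
$$o_x(c,n_{j+1})\le\alpha(c)+2\gamma\le20\delta+13\gamma<\tfrac1{40}.\qquad\square$$

*Proof of Theorem 3.* Given $N$, colour $x\in B_X$ by $(\operatorname{dist}(x,A_{2k}))_{k=1}^{N+1}\in[0,2]^{N+1}$, with the maximum metric. By Lemmas 13 and 14, every copy of $c_0(c)$ receives $N+1$ colours at mutual distance at least $\delta/2$. Take $\varepsilon=\delta/5$. $\square$

## 7. Concluding remarks

### 7.1. Other spaces

Theorems 1 and 3 do not characterise the separable spaces with compact big Ramsey degrees in $C[0,1]$. In a modular sum, the possible continuations of a functional are described by a single number, its remaining budget. Lemma 5 uses this whenever the two sides exchange roles. In $L_p[0,1]$, $p\ne2$, the corresponding state is a function, and our argument does not decide whether these spaces have compact degrees.

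### 7.2. Optimality

Theorem 11 identifies the degrees of $\ell_p$ up to homeomorphism. For a general modular sum, Theorem 10 gives an upper bound, but we have not determined which embedding types persist in every copy. We have also not determined the optimal metric on $\mathcal G_d$.
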